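\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\normalfont(\roman*),ref=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\IN}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Meyers estimates for particle systems]{Meyers estimates for
non-gradient interacting particle systems}
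\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B65, 60K35. Secondary: 35B27, 42B20.}
\keywords{Meyers estimate, non-gradient particle systems, correctors,
bulk diffusion matrix, dimension-free Riesz transforms}

\begin{document}

\begin{abstract}
We prove a Meyers estimate for the divergence form operator that generates
$N$ interacting diffusions with bounded measurable coefficients of finite
range. At bounded density, the exponent $p>2$ and the constant depend
neither on $N$ nor on the volume. The data have to be local and are weighted
by a power of the number of neighbours. Both restrictions are necessary, and
the power is optimal up to the endpoint. As a consequence, the gradients of
the Neumann correctors of the non-gradient Poisson model are bounded in
$L^p$ uniformly in the volume. We also obtain such a bound for speed-change
exclusion processes, uniformly in the density.
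\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\geq1$ particles move in a set $Q$ that is either an open cube in
$\R^d$, $d\geq 1$, or a flat cubic torus, of side length at least $4$.
Suppose that the diffusion matrix of each particle is determined by the
particles near it. Up to sign, the generator of this system is the operator
on $\Omega\coloneqq Q^N$ with the formal expression
\[
 Lu=-\sum_{j=1}^N\nabla_j\cdot(a_j\nabla_ju).
\]
Here, $\nabla_j$ is the gradient in the position $x_j\in Q$ of the $j$th
particle. The coefficients $a_j\colon\Omega\to\C^{d\times d}$ are measurable,
and for some $\Lambda\geq1$ they satisfy
\begin{equation}\label{eq:ell}
 \operatorname{Re}(a_j\xi\cdot\overline\xi)\geq|\xi|^2,\qquad
 |a_j\xi|\leq\Lambda|\xi|\qquad(\xi\in\C^d).
\end{equation}
On a cube we impose natural boundary conditions.

To describe the interaction, write $x\sim y$ if $x,y\in Q$ have distance
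less than $1$, and put
\[
 n_j\coloneqq\#\{k\colon x_k\sim x_j\}\geq1 .
\]
A family $(g_j)_{j=1}^N$ of functions on $\Omega$ is \emph{local} if each
$g_j$ depends only on $x_j$ and on the labels and positions of the particles
with $x_k\sim x_j$, see Section~\ref{sec:loc}. We always assume that $(a_j)$
is local. Write $\E$ for the average over $\Omega$. Given
$f_j\in L^2(\Omega;\C^d)$, the Lax--Milgram lemma provides
$u\in H^1(\Omega)$, unique up to a constant, such that
\begin{equation}\label{eq:weak}
 \E\sum_ja_j\nabla_ju\cdot\overline{\nabla_jv}
 =\E\sum_jf_j\cdot\overline{\nabla_jv}\qquad(v\in H^1(\Omega)),
\end{equation}
and $\E\sum_j|\nabla_ju|^2\leq\E\sum_j|f_j|^2$. The question is whether this
estimate extends to some exponent $p>2$ that stays fixed as $N$ and $|Q|$
tend to infinity with bounded ratio $N/|Q|$.

For fixed $N$, higher integrability is the theorem of Meyers~\cite{Mey},
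preceded in the plane by Bojarski~\cite{Boj}. It is one of the basic tools
of quantitative homogenization, see~\cite[App.~C]{AKM}. There are versions
for degenerate random conductances~\cite{GQ} and for the expectation of the
field in the $\nabla\phi$ model~\cite{Dar}. In these versions the equation
or the reverse H\"older inequality lives in a space of fixed dimension.

For non-gradient particle systems in the sense of Varadhan~\cite{Var}, the
dimension grows with the volume. Their quantitative homogenization was
initiated by Giunti, Gu and Mourrat~\cite{GGM} for the model above and
continued in~\cite{GMN}. Funaki, Gu and Wang~\cite{FGW} treated exclusion
processes. These works use $L^2$-bounds for the gradients of correctors.
The usual way to go beyond $L^2$ starts with Caccioppoli's inequality. As
explained in the introduction of~\cite{GGM}, its proof breaks down because
some particle is nearly always close to the boundary, and only a modified
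inequality is obtained in~\cite{GGM,FGW}. To the best of our knowledge, no
Meyers estimate that is uniform in the volume was known for either model.

One can also turn to dimension-free bounds for Riesz
transforms~\cite{Ste,Arc}. They are known to give a Meyers exponent that does
not depend on the dimension, see~\cite{IS} and the recent note~\cite{Per}.
But this estimate concerns the Euclidean length of the full gradient in
$\C^{dN}$. For constant data $f_j=\xi$ it only yields
\[
 \frac1N\,\E\sum_j|\nabla_ju|^p\leq CN^{\frac p2-1}|\xi|^p ,
\]
which is not uniform in $N$ for any $p>2$.

This article contributes the following three things.
\begin{enumerate}
 \item A Meyers estimate for local data that is uniform in $N$ and $Q$. No
 smoothness, stationarity or exchangeability is required.
 \item Counterexamples which show that the estimate in its classical form is
 false for every $p>2$, already for independent particles.
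 \item Uniform $L^p$-bounds for correctors in the models of~\cite{GGM}
 and~\cite{FGW}.
\end{enumerate}
The inequality that takes the place of the classical one is
\begin{equation}\label{eq:main}
 \E\sum_j|\nabla_ju|^p\leq C^p\,\E\sum_jn_j^{\gamma(p-2)}|f_j|^p .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\varrho\geq1$ and $N\leq\varrho|Q|$. Let $(a_j)$ be local and
satisfy~\eqref{eq:ell}, let $(f_j)$ be local, and let $u$
solve~\eqref{eq:weak}.
\begin{enumerate}
 \item\label{it:1} For every $\gamma>\frac12$ there is $c>0$, depending only
 on $d$ and $\gamma$, such that~\eqref{eq:main} holds with $C=7$ whenever
 \[
  2\leq p\leq2+\frac{c}{\Lambda^2\log(2\varrho)} .
 \]
 \item\label{it:2} For all $\gamma>\frac12$ and $p\in(2,\infty)$ there are
 $\delta,C>0$, depending only on $d$, $\gamma$, $p$ and $\varrho$, such
 that~\eqref{eq:main} holds if $\Lambda\leq1+\delta$.
 \item\label{it:3} Let $p>2$, $\varrho=1$ and $a_j=\Id$. If
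 $\gamma<\frac12$, then~\eqref{eq:main} does not hold with a constant
 independent of $N$ and $Q$. If $(f_j)$ is not required to be local, then
 the same is true for every $\gamma$. The counterexamples are smooth and
 invariant under relabelling of the particles.
\end{enumerate}
\end{theorem}

The first application concerns the model of~\cite{GGM}. Let $\mu$ be a
Poisson point process on $\R^d$ of intensity $\rho>0$. Let $\ba_\circ(\mu)$
be a real symmetric matrix with $\Id\leq\ba_\circ\leq\Lambda\Id$ that
depends measurably on the restriction of $\mu$ to the open unit ball. Write
$\ba(\mu,x)$ for its value at the configuration $\mu$ seen from $x$, and
$\nabla u(\mu,x)$ for the gradient of $u$ in the position of the particle at
$x$. For a cube $U$ put
\[
 \langle h\rangle_U\coloneqq\frac1{\rho|U|}\,
 \E_\rho\int_Uh(\mu,x)\dd\mu(x).
\]
Given $\xi\in\R^d$, let $u_{U,\xi}$ maximize
$\langle-\frac12\nabla u\cdot\ba\nabla u+\xi\cdot\nabla u\rangle_U$ among
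the functions that are of class $H^1$ in the positions of the particles in
$U$, for each value of $\mu(U)$ and each configuration outside $U$. Up to an
affine term, these are the Neumann correctors. The maximum equals
$\frac12\xi\cdot\overline\ba_*(U)^{-1}\xi$ for a symmetric matrix
$\Id\leq\overline\ba_*(U)\leq\Lambda\Id$. Along centred triadic cubes,
$\overline\ba_*(U)$ converges to the \emph{bulk diffusion matrix}
$\overline\ba$. For these facts see~\cite{GGM} and the summary
in~\cite[Sec.~2.3]{GMN}.

\begin{theorem}\label{thm:poisson}
There are $p>2$ and $C>0$, depending only on $d$, $\Lambda$ and $\rho$, such
that for all cubes $U$ of side length at least $4$ and all $\xi\in\R^d$,
\begin{equation}\label{eq:corr}
 \langle|\nabla u_{U,\xi}|^p\rangle_U\leq C|\xi|^p .
\end{equation}
If $\ba_\circ'$ is a second coefficient with the same properties and
$s\coloneqq\frac p{p-2}$, then
\begin{equation}\label{eq:stab}
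 |\overline\ba-\overline\ba{}'|\leq
 C\Bigl(\E_\rho\bigl|(\ba_\circ-\ba_\circ')(\mu+\delta_0)\bigr|^s\Bigr)^{1/s}.
\end{equation}
\end{theorem}

In particular, a change of the coefficient on an event of small probability
changes $\overline\ba$ by at most a power of that probability.

For exclusion processes, let $V$ be a finite set of sites, let
$V_0\subseteq V$, and fix a set of bonds $b=(x,y)$ with $x,y\in V$ distinct.
Let $(\eta_x)_{x\in V}$ be independent Bernoulli variables of mean
$\rho\in(0,1)$, and put $\chi\coloneqq\rho(1-\rho)$. Write
$\pi_bv(\eta)\coloneqq v(\eta^b)-v(\eta)$, where $\eta^b$ arises from $\eta$
by exchanging $\eta_x$ and $\eta_y$. Suppose that each jump rate
$c_b(\eta)\in[1,\Lambda]$ depends on at most $R$ sites. Given real numbers
$\xi_b$, a \emph{corrector} is a minimizer of
\begin{equation}\label{eq:excl}
 \sum_{b=(x,y)}\E_\rho\Bigl[c_b\bigl(\xi_b(\eta_x-\eta_y)+\pi_b\phi\bigr)^2\Bigr]
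\end{equation}
among the real functions $\phi$ of $(\eta_x)_{x\in V_0}$. With
$\xi_b=\xi\cdot(y-x)$ this includes the periodic correctors and the
Dirichlet-type correctors of~\cite{FGW}.

\begin{theorem}\label{thm:excl}
There are $p>2$ and $C>0$, depending only on $\Lambda$ and $R$, such that
every corrector satisfies
\[
 \sum_b\bigl(\E_\rho|\pi_b\phi|^p\bigr)^{2/p}\leq C\chi^{2/p}\sum_b\xi_b^2 .
\]
In particular, let $V_0=V$ be a discrete torus with its nearest-neighbour
bonds, let the rates be translation invariant, and let
$\xi_b=\xi\cdot(y-x)$. Then $\E_\rho|\pi_b\phi|^p\leq C^{p/2}\chi|\xi|^p$
for every bond $b$.
\end{theorem}

\begin{remark}
We do not decide the endpoint $\gamma=\frac12$ in Theorem~\ref{thm:main},
nor whether the exponent in~\ref{it:1} has to depend on $\varrho$.
Theorem~\ref{thm:poisson} does not cover the Dirichlet correctors
of~\cite{GGM}, for which particles enter and leave through the boundary.
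\end{remark}

As in~\cite{Boj,Mey}, we expand the solution into a Neumann series that
involves the Hodge projection and multiplication by the coefficients. The
obstacle is that this projection is not uniformly bounded in the norm on the
left of~\eqref{eq:main}. We replace that norm by a stronger one, which
measures the influence of each single particle on the whole field. In the
new norm both operators are uniformly bounded, though with large constants.
This suffices, since exponential growth of the terms of the series can be
interpolated against their exponential decay in $L^2$.

Section~\ref{sec:spaces} introduces the influence norm, and
Section~\ref{sec:review} collects the results that we quote. The main work
is done in Section~\ref{sec:bounds}. Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:extra} and~\ref{sec:nec}, and
Theorems~\ref{thm:poisson} and~\ref{thm:excl} in Section~\ref{sec:corr}.

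\subsection*{Notation}
A \emph{field} is a family $F=(F_j)_{j=1}^N$ of measurable functions
$F_j\colon\Omega\to\C^d$. Put $|F|\coloneqq(\sum_j|F_j|^2)^{1/2}$ and
\[
 \|F\|_p\coloneqq(\E|F|^p)^{1/p},\qquad
 [F]_p\coloneqq\Bigl(\E\sum_j|F_j|^p\Bigr)^{1/p}.
\]
Then $[F]_2=\|F\|_2$, and $[F]_p\leq\|F\|_p$ for $p\geq2$. We abbreviate
$\nabla u\coloneqq(\nabla_ju)_j$ and $n^tF\coloneqq(n_j^tF_j)_j$. The average
over the variable $x_i\in Q$ is denoted by $E_i$. The constant implied by
$\lesssim$ depends only on $d$ and on the exponent $r$ under consideration.

\section{Particle systems \& function spaces}\label{sec:spaces}

\subsection{Locality}\label{sec:loc}
Fix a label $j$. For $k\neq j$ put $\hat x_k\coloneqq x_k$ if $x_k\sim x_j$,
and $\hat x_k\coloneqq\ast$ otherwise, where $\ast$ is an additional point.
Let $\cG_j$ be the $\sigma$-algebra on $\Omega$ generated by $x_j$ and the
$\hat x_k$.

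\begin{definition}
A family $(g_j)_j$ is \emph{local} if $g_j$ is $\cG_j$-measurable for every
$j$.
\end{definition}

For instance, $(n_j)_j$ is local. We will use that
\begin{equation}\label{eq:ball}
 |\{x\in Q\colon x\sim y\}|\leq2^d\leq\tfrac12|Q|\qquad(y\in Q).
\end{equation}
Let $g=(g_j)_j$ be local and integrable, with vector or matrix values, and
fix a label $i$. For $j\neq i$ let $g_j^{(i)}$ be the average of $g_j$ over
those $x_i\in Q$ for which $x_i\not\sim x_j$. Put $g_i^{(i)}\coloneqq0$. The
family $g^{(i)}$ does not depend on $x_i$. By locality and~\eqref{eq:ball},
for every $j$ we have
\begin{equation}\label{eq:remove}
 g_j=g_j^{(i)}\ \text{ if }x_j\not\sim x_i,\qquad
 |g_j^{(i)}|\leq2E_i|g_j|,\qquad |g_j^{(i)}|\leq\|g_j\|_\infty .
\end{equation}

\subsection{The influence norm}
For a field $F$ define
\[
 (\cE_iF)_j\coloneqq\begin{cases}E_iF_j&\text{if }j\neq i,\\
 0&\text{if }j=i,\end{cases}
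 \qquad T_iF\coloneqq F-\cE_iF .
\]
Minkowski's inequality gives $|\cE_iF|\leq E_i|F|$, and hence
\begin{equation}\label{eq:T}
 \|T_iF\|_r\leq2\|F\|_r\qquad(r\geq1).
\end{equation}

\begin{definition}
For $r\geq2$, the \emph{influence norm} of a field $F$ is
\[
 \IN{F}_r\coloneqq\Bigl(\sum_i\|T_iF\|_r^r\Bigr)^{1/r}.
\]
\end{definition}

Since $(T_iF)_i=F_i$, we have
\begin{equation}\label{eq:embed}
 [F]_r\leq\IN{F}_r .
\end{equation}
The operators $1-E_i$ are those of the Efron--Stein inequality~\cite{ES}.
Related differences, obtained by adding particles, were estimated in $L^2$
in~\cite{GGMN} to show that $\overline\ba$ is smooth in the density.

\subsection{Decomposition of the solution operator}
The subspace $\nabla H^1(\Omega)$ of the square integrable fields is closed
by Poincar\'e's inequality. Let $P$ be the orthogonal projection onto it.
Put
\[
 B_j\coloneqq\Id-\Lambda^{-2}a_j,\qquad BF\coloneqq(B_jF_j)_j,\qquad
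 q\coloneqq(1-\Lambda^{-2})^{1/2}.
\]
The family $(B_j)$ is local. By~\eqref{eq:ell},
$|B_j\xi|^2\leq(1-2\Lambda^{-2}+\Lambda^{-2})|\xi|^2$, that is,
$|B_j|\leq q$.

\begin{lemma}\label{lem:series}
The solution of~\eqref{eq:weak} satisfies
$\nabla u=\Lambda^{-2}\sum_{k\geq0}(PB)^kPf$ in $L^2$, and
$\|(PB)^kPf\|_2\leq q^k\|f\|_2$. Moreover, $P$ commutes with every $T_i$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:weak} says that $P(a\nabla u-f)=0$. Equivalently,
$\nabla u=PB\nabla u+\Lambda^{-2}Pf$. Since $PB$ has norm at most $q<1$ on
$L^2$, the first claim follows.

The operator $\cE_i$ is self-adjoint on $L^2$, and
$\cE_i\nabla v=\nabla E_iv$ for $v\in H^1(\Omega)$. So it leaves invariant
the range of $P$ and its orthogonal complement. Hence it commutes with $P$,
and so does $T_i$.
\end{proof}

\section{Review on Riesz transforms and $L^p$ extrapolation}
\label{sec:review}

We quote two results. The first is due to Stein~\cite{Ste} on Euclidean
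space. Arcozzi~\cite{Arc} proved it on compact Lie groups with a
bi-invariant metric, which includes flat tori.

\begin{proposition}[Riesz transforms]\label{prop:riesz}
Let $1<r<\infty$. On a flat cubic torus of dimension $m$, let
$\mathcal R\coloneqq\nabla(-\Delta)^{-1/2}$, defined as zero on constants.
Then $\mathcal R$ is bounded from $L^r$ to $L^r(\ell^2_m)$, with a bound that
depends only on $r$.
\end{proposition}

\begin{corollary}\label{cor:hodge}
For $2\leq r<\infty$ there is $\kappa_r\geq1$, depending only on $r$, such
that
\[
 \|PF\|_r\leq\kappa_r\|F\|_r\qquad\text{and}\qquad
 \IN{PF}_r\leq\kappa_r\IN{F}_r .
\]
\end{corollary}

\begin{proof}
If $Q$ is a torus, then $P=\mathcal R\mathcal R^*$. The first bound follows
from Proposition~\ref{prop:riesz} for $r$ and its conjugate exponent.

If $\Omega=(0,\ell)^m$ with $m=dN$, extend $F$ to the torus of side length
$2\ell$ so that its $k$th scalar component is odd in the $k$th coordinate
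and even in the others. This preserves the normalized $L^r$-norms. The
projection on the torus commutes with the reflections, so it maps the
extension to $\nabla w$ with $w$ even in each coordinate. Testing with even
extensions of functions in $H^1(\Omega)$ shows that $\nabla w=PF$ on
$\Omega$. This reduces the first bound to the periodic case.

The second bound follows from the first and $T_iP=PT_i$.
\end{proof}

The second result is the Riesz--Thorin theorem with change of measure, due
to Stein and Weiss~\cite{SW}. See~\cite[Ch.~5]{BL} for vector-valued
functions.

\begin{proposition}[Interpolation]\label{prop:SW}
Let $2<r<\infty$, $\theta\in[0,1]$ and
$\frac1p=\frac{1-\theta}2+\frac\theta r$. Let $A$ be a linear operator
between spaces of functions on finite measure spaces with values in
finite-dimensional complex Hilbert spaces, and let $w\geq1$ be bounded and
measurable. If $\|Ag\|_{L^2}\leq C_0\|g\|_{L^2}$ and
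$\|Ag\|_{L^r}\leq C_1\|wg\|_{L^r}$ for all $g$, then
$\|Ag\|_{L^p}\leq C_0^{1-\theta}C_1^\theta\|w^\theta g\|_{L^p}$.
\end{proposition}

\section{Bounds in the influence norm}\label{sec:bounds}

In this section $2<r<\infty$, $\varrho\geq1$ and $N\leq\varrho|Q|$. All
fields are supposed to satisfy $\|F\|_r<\infty$, so that the quantities
below are finite.

\subsection{A clustering inequality}
Moving particle $i$ changes the coefficients of all its neighbours. We
therefore have to control the part of a field that is carried by the
particles near a given point. For $y\in Q$ put
\[
 S_F(y)\coloneqq\Bigl(\sum_{j\colon x_j\sim y}|F_j|^2\Bigr)^{1/2},\qquad
 S^i_F(y)\coloneqq
 \Bigl(\sum_{j\neq i\colon x_j\sim y}(E_i|F_j|)^2\Bigr)^{1/2}.
\]
For fixed $y$ these are functions on $\Omega$, and $S_F^i(y)$ does not
depend on $x_i$. We consider two ways of choosing the point $y$:
\[
 J(F)\coloneqq\Bigl(\int_Q\E\,S_F(y)^r\dd y\Bigr)^{1/r},\qquad
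 K(F)\coloneqq\Bigl(\sum_i\E\,S_F(x_i)^r\Bigr)^{1/r}.
\]

\begin{lemma}\label{lem:decouple}
One has $S_F(y)\leq|T_iF|+S_F^i(y)$ for all $i$ and $y$. Moreover,
\begin{align}
 \sum_i\E\,S_F^i(x_i)^r&\leq\varrho\,J(F)^r,\label{eq:dec1}\\
 \sum_i\int_Q\E\bigl[\one_{x_i\sim y}\,S_F^i(y)^r\bigr]\dd y
 &\leq2^d\varrho\,J(F)^r.\label{eq:dec2}
\end{align}
\end{lemma}

\begin{proof}
The first claim is the triangle inequality for $F=T_iF+\cE_iF$, restricted
to the labels $j$ with $x_j\sim y$.

The set $\{j\neq i\colon x_j\sim y\}$ does not depend on $x_i$. Hence,
Minkowski's inequality gives $S_F^i(y)\leq E_iS_F(y)$, and Jensen's
inequality gives
\[
 \int_Q\E\,S_F^i(y)^r\dd y\leq J(F)^r .
\]
Now integrate first in $x_i$, on which $S_F^i(y)$ does not depend. The $i$th
term in~\eqref{eq:dec1} equals $|Q|^{-1}\int_Q\E\,S^i_F(y)^r\dd y$.
By~\eqref{eq:ball}, the $i$th term in~\eqref{eq:dec2} is at most $2^d$ times
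as large. Sum over $i$ and use $N\leq\varrho|Q|$.
\end{proof}

There is no bound on the number of particles near $y$, so $J(F)$ is not
controlled by $[F]_r$. It is, however, controlled by the influence norm.

\begin{proposition}[Clustering inequality]\label{prop:cluster}
Every field satisfies
\[
 J(F)\lesssim\varrho^{\frac12-\frac1r}\IN{F}_r\qquad\text{and}\qquad
 K(F)\lesssim\varrho^{\frac12}\IN{F}_r .
\]
\end{proposition}

\begin{proof}
Abbreviate $J\coloneqq J(F)$ and $X\coloneqq\IN F_r$. For a function
$h=h(i,y,x)$ put
\[
 \|h\|_*\coloneqq
 \Bigl(\sum_i\int_Q\E\bigl[\one_{x_i\sim y}|h|^r\bigr]\dd y\Bigr)^{1/r}.
\]
Write $S_F(y)^r=\sum_i\one_{x_i\sim y}|F_i|^2S_F(y)^{r-2}$. H\"older's
inequality with exponents $\frac r2$ and $\frac r{r-2}$ yields
\[
 J^r\leq\|F_i\|_*^2\,\|S_F(y)\|_*^{r-2}.
\]
By~\eqref{eq:ball} we have
$\|F_i\|_*\leq\|T_iF\|_*\leq2^{d/r}X$. By Lemma~\ref{lem:decouple},
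\[
 \|S_F(y)\|_*\leq\|T_iF\|_*+\|S_F^i(y)\|_*
 \leq2^{d/r}\bigl(X+\varrho^{1/r}J\bigr).
\]
Consequently,
\[
 J^r\leq2^dX^2\bigl(X+\varrho^{1/r}J\bigr)^{r-2}.
\]
If $\varrho^{1/r}J\leq X$, then $J\leq X$. Otherwise, we divide by the
finite and positive number $J^{r-2}$ and find
$J^2\leq2^{d+r-2}\varrho^{1-2/r}X^2$. This proves the first bound.

For the second one, use $S_F(x_i)\leq|T_iF|+S_F^i(x_i)$ and~\eqref{eq:dec1}
to get $K(F)\leq X+\varrho^{1/r}J$.
\end{proof}

\subsection{Local coefficients and local data}

\begin{lemma}\label{lem:mult}
Every field satisfies $\IN{BF}_r\lesssim q\varrho^{1/2}\IN F_r$.
\end{lemma}

\begin{proof}
Fix $i$ and let $B^{(i)}$ be as in Section~\ref{sec:loc}. It does not depend
on $x_i$, so multiplication by $B^{(i)}$ commutes with $T_i$. Hence,
\[
 T_iBF=B^{(i)}T_iF+T_i(B-B^{(i)})F .
\]
By~\eqref{eq:remove} we have $|B_j^{(i)}|\leq q$ and
$|(B-B^{(i)})F|\leq2qS_F(x_i)$. With~\eqref{eq:T} it follows that
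\[
 \|T_iBF\|_r\leq q\|T_iF\|_r+4q\bigl(\E\,S_F(x_i)^r\bigr)^{1/r}.
\]
Taking the $\ell^r$-norm in $i$ gives $\IN{BF}_r\leq q\IN F_r+4qK(F)$.
Proposition~\ref{prop:cluster} completes the proof.
\end{proof}

\begin{lemma}\label{lem:data}
Every local field satisfies $\IN f_r\lesssim\varrho^{1/r}[n^{1/2}f]_r$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: Reduction to $J$ and $K$. We have $T_if^{(i)}=0$, and
\eqref{eq:remove} gives
\[
 |f-f^{(i)}|\leq S_f(x_i)+2S_f^i(x_i).
\]
Therefore, by~\eqref{eq:T} and~\eqref{eq:dec1},
\begin{equation}\label{eq:datared}
 \IN f_r\leq2K(f)+4\varrho^{1/r}J(f).
\end{equation}

\textbf{Step 2}: Counting neighbours. The set $\{x\colon x\sim y\}$ splits
into at most $c_d$ pieces of diameter less than $1$, where $c_d$ depends
only on $d$. If a piece contains $m$ particles, then each of them has
$n_j\geq m$. Thus $\sum_{j\colon x_j\sim y}n_j^{-1}\leq c_d$, and H\"older's
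inequality gives
\[
 S_f(y)^r=\Bigl(\sum_{j\colon x_j\sim y}n_j^{-1}\cdot n_j|f_j|^2\Bigr)^{r/2}
 \leq c_d^{\frac r2-1}\sum_{j\colon x_j\sim y}n_j^{\frac r2-1}|f_j|^r .
\]
Integration in $y$ shows
$J(f)^r\lesssim\E\sum_jn_j^{r/2-1}|f_j|^r$. If instead we sum over $y=x_i$,
then each label $j$ occurs $n_j$ times, so that
$K(f)^r\lesssim\E\sum_jn_j^{r/2}|f_j|^r$. Insert both bounds
into~\eqref{eq:datared}.
\end{proof}

\begin{corollary}\label{cor:growth}
There is $M_0\geq\kappa_r$, depending only on $d$ and $r$, such that with
$M\coloneqq M_0\varrho^{1/2}$ every local field $f$ satisfies
\[
 [(PB)^kPf]_r\leq M(Mq)^k\,[n^{1/2}f]_r\qquad(k\geq0).
\]
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:hodge} and Lemmas~\ref{lem:mult} and~\ref{lem:data},
we can choose $M_0$ such that $\IN{PBF}_r\leq Mq\IN F_r$ for all fields $F$,
and $\IN{Pf}_r\leq M[n^{1/2}f]_r$ for all local fields $f$. Iterate and
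use~\eqref{eq:embed}.
\end{proof}

\section{Extrapolation of the energy estimate}\label{sec:extra}

We prove the two positive statements of Theorem~\ref{thm:main}. Given
$2<r<\infty$ and $p\in[2,r]$, define $\theta\in[0,1]$ by
$\frac1p=\frac{1-\theta}2+\frac\theta r$. Then
\begin{equation}\label{eq:theta}
 \frac{p\theta}2=\gamma_r(p-2),\qquad\text{where}\quad
 \gamma_r\coloneqq\frac r{2(r-2)} .
\end{equation}
As $r$ runs through $(2,\infty)$, the number $\gamma_r$ decreases from
$\infty$ to $\frac12$. With $M$ from Corollary~\ref{cor:growth} put
\[
 \Sigma\coloneqq\Lambda^{-2}M^\theta\sum_{k\geq0}(M^\theta q)^k .
\]

\begin{lemma}\label{lem:extra}
Suppose that $M^\theta q<1$, and let $u$ solve~\eqref{eq:weak}.
\begin{enumerate}
 \item\label{it:ex1} If $N\leq\varrho|Q|$ and $f$ is local, then
 $[\nabla u]_p\leq\Sigma\,[n^{\theta/2}f]_p$.
 \item\label{it:ex2} For every $N$ and every $f$ one has
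 $\|\nabla u\|_p\leq\Sigma\,\|f\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local fields are exactly the measurable $\C^d$-valued functions on the
disjoint union of the probability spaces $(\Omega,\cG_j)$, $j=1,\dots,N$.
The norm $[\,\cdot\,]_p$ is the $L^p$-norm on that space, and $w=n^{1/2}$ is
bounded and measurable on it. Apply Proposition~\ref{prop:SW} to the
operator $(PB)^kP$, viewed as a map from local fields to arbitrary fields.
The two bounds are supplied by Lemma~\ref{lem:series} and
Corollary~\ref{cor:growth}. We obtain
\[
 [(PB)^kPf]_p\leq M^\theta(M^\theta q)^k\,[n^{\theta/2}f]_p .
\]
Summation over $k$ proves~\ref{it:ex1}.

Part~\ref{it:ex2} is the known dimension-free estimate mentioned in the
introduction. By Corollary~\ref{cor:hodge} and interpolation, $P$ has norm
at most $\kappa_r^\theta\leq M^\theta$ with respect to $\|\cdot\|_p$, while
$B$ has norm at most $q$. Sum the series again.
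\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:1}]
Choose $r$ with $\gamma_r=\gamma$, and put $t\coloneqq1/(4\Lambda^2)$.
By~\eqref{eq:theta} we have $\theta\leq\gamma(p-2)$, and
$\log M\lesssim\log(2\varrho)$. So if $c=c(d,\gamma)$ is small enough, then
every $p$ in the stated range satisfies $p\leq r$ and $M^\theta\leq e^t$.
Since $q\leq e^{-2t}$, it follows that $M^\theta q\leq e^{-t}$ and
\begin{equation}\label{eq:seven}
 \Sigma\leq\frac{\Lambda^{-2}e^t}{1-e^{-t}}\leq\frac{\Lambda^{-2}e^{2t}}t
 \leq4e^{1/2}<7 .
\end{equation}
The claim follows from Lemma~\ref{lem:extra}~\ref{it:ex1}
and~\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:2}]
Choose $r>p$ with $\gamma_r\leq\gamma$. If $\Lambda$ is close enough to $1$,
then $Mq\leq\frac12$ and hence $\Sigma\leq2M$. Conclude as before, using
that $n_j\geq1$.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

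The counterexample rests on one observation. A small force on each of $N-1$
particles can produce a large gradient in the position of the remaining one.

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:3}]
Let $N\geq2$, and let $Q$ be large, with $|Q|\geq N$. Fix $z\in\Omega$ with
pairwise distinct $z_1,\dots,z_N$. Let $\zeta\neq0$ be smooth and supported
in a ball in $\Omega$ around $z$. We take the ball so small that its images
under the $N!$ relabellings are pairwise disjoint. Choose
$\omega\in(\R^d)^N$ with $|\omega_1|^2=N-1$ and $|\omega_j|=1$ for $j\geq2$.
For $t>0$ put $\psi\coloneqq t^{-3}\zeta(x)e^{\mathrm{i}t\omega\cdot x}$ and
\[
 u\coloneqq\sum_{j\geq2}\Delta_j\psi,\qquad f_1\coloneqq0,\qquad
 f_j\coloneqq\nabla_j\Delta\psi\quad(j\geq2).
\]
Here, $\Delta_j$ is the Laplacian in $x_j$, and $\Delta=\sum_j\Delta_j$. Then
$\sum_j\nabla_j\cdot f_j=\Delta u$, and all functions have compact support.
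So~\eqref{eq:weak} holds with $a_j=\Id$. As $t\to\infty$, we have uniformly
\[
 |\nabla_1u|\to(N-1)^{3/2}|\zeta|,\qquad
 |f_j|\to2(N-1)|\zeta|\quad(j\geq2).
\]
Therefore,
\begin{equation}\label{eq:ratio}
 \liminf_{t\to\infty}\frac{[\nabla u]_p^p}{[f]_p^p}
 \geq2^{-p}(N-1)^{\frac p2-1}.
\end{equation}
Now sum the pair $(u,f)$ over all relabellings. The result is an invariant
solution of~\eqref{eq:weak}. Since the supports are disjoint, the ratio
in~\eqref{eq:ratio} does not change. It remains to choose $z$.

\textbf{Case 1}: All $z_j$ have mutual distance less than $1$. For a small
ball, $f_j$ is supported in the event $\{n_j=N\}$. This event belongs to
$\cG_j$, and on it $\cG_j$ determines all positions. Hence, $f$ is local.
By~\eqref{eq:ratio}, inequality~\eqref{eq:main} would imply
$2^{-p}(N-1)^{p/2-1}\leq C^pN^{\gamma(p-2)}$ for all $N$. This forces
$\gamma\geq\frac12$.

\textbf{Case 2}: All $z_j$ have mutual distance greater than $1$. For a
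small ball we have $n_j=1$ on the support of $f$. Then~\eqref{eq:ratio}
contradicts~\eqref{eq:main} for large $N$, whatever the value of $\gamma$.
\end{proof}

\section{Correctors}\label{sec:corr}

\subsection{The Poisson model}
Theorem~\ref{thm:main} applies when the number of particles is not much
larger than its mean. For the remaining values the crude bound from
Lemma~\ref{lem:extra}~\ref{it:ex2} is enough.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Put $m\coloneqq\rho|U|$ and $\varrho\coloneqq2\rho+1$. Let $p\in(2,4]$ be an
exponent from the proof of Theorem~\ref{thm:main}~\ref{it:1} with
$\gamma=1$, that is, with $r=4$. We may assume $|\xi|=1$. Constants $C$
depend only on $d$, $\Lambda$ and $\rho$.

\textbf{Step 1}: Fixed number of particles. Condition on $N=\mu(U)$ and on
the configuration $\mu'$ outside $U$. The particles in $U$ are then
independent and uniformly distributed. The variational problem decouples,
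and the maximizer solves~\eqref{eq:weak} on $U^N$ with
\[
 a_j=\ba\Bigl(\mu'+\sum_k\delta_{x_k},x_j\Bigr),\qquad f_j=\xi .
\]
Note that the solution of~\eqref{eq:weak} is invariant under relabelling by
uniqueness. Both families are local.

Let $N\leq\varrho|U|$. Given $x_j$, the variable $n_j-1$ is binomial with
mean at most $2^d\varrho$, so $\E n_j^2\leq C$. Since $p-2\leq2$,
Theorem~\ref{thm:main}~\ref{it:1} gives $[\nabla u]_p^p\leq CN$. For any $N$,
Lemma~\ref{lem:extra}~\ref{it:ex2} and~\eqref{eq:seven} give
$[\nabla u]_p^p\leq7^pN^{p/2}\leq CN^2$.

\textbf{Step 2}: Averaging. The number $N$ is Poisson distributed with mean
$m$, and $\varrho|U|\geq2m+1$. If $N>2m$, then $Nm\leq2(N-m)^2$. Hence,
\[
 \E_\rho\bigl[N^2\one_{N>2m+1}\bigr]=m\,\E_\rho\bigl[(N+1)\one_{N>2m}\bigr]
 \leq m+2\operatorname{Var}N=3m .
\]
Together with Step~1 this yields
$\E_\rho\int_U|\nabla u_{U,\xi}|^p\dd\mu\leq Cm$, which is~\eqref{eq:corr}.

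\textbf{Step 3}: Stability. Let $\xi,\xi'$ be unit vectors. Let
$u\coloneqq u_{U,\xi}$, and let $u'$ be the maximizer for $\ba'$ and $\xi'$.
The Euler--Lagrange equation and polarization show that
$\xi'\cdot\overline\ba_*(U)^{-1}\xi=\langle\xi'\cdot\nabla u\rangle_U$, and
likewise for $\ba'$. Testing each of the two equations with the solution of
the other one, we find
\[
 \xi'\cdot\bigl(\overline\ba_*(U)^{-1}-\overline\ba{}'_*(U)^{-1}\bigr)\xi
 =\langle\nabla u'\cdot(\ba'-\ba)\nabla u\rangle_U .
\]
Since $\frac2p+\frac1s=1$, H\"older's inequality and~\eqref{eq:corr} bound
this by $C\langle|\ba-\ba'|^s\rangle_U^{1/s}$. By Mecke's formula and
stationarity,
\[
 \langle|\ba-\ba'|^s\rangle_U
 =\E_\rho\bigl|(\ba_\circ-\ba_\circ')(\mu+\delta_0)\bigr|^s .
\]
Let $U$ increase to $\R^d$ along triadic cubes. The identity
$\overline\ba-\overline\ba{}'=\overline\ba\,
\bigl((\overline\ba{}')^{-1}-\overline\ba^{-1}\bigr)\,\overline\ba{}'$
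and the bounds $|\overline\ba|,|\overline\ba{}'|\leq\Lambda$ then
give~\eqref{eq:stab}.
\end{proof}

\subsection{Exclusion processes}
On the lattice we use the same series with a different auxiliary norm. Every
real function of $\eta$ has a unique expansion
$h=\sum_{S\subseteq V}\hat h(S)\prod_{x\in S}(\eta_x-\rho)$, and
$\E_\rho h^2=\sum_S\chi^{|S|}\hat h(S)^2$. Put $w\coloneqq2\sqrt\chi\leq1$
and
\[
 \|h\|_{(w)}^2\coloneqq\sum_Sw^{|S|}\hat h(S)^2 .
\]
The operators $\pi_b$ preserve the degree $|S|$. This is the basis of the
duality method of Landim, Olla and Varadhan~\cite{LOV}, see also~\cite{Ber}.
The first part of the next lemma is a biased form of Bonami's
inequality~\cite{Bon}, with the standard proof by induction.

\begin{lemma}\label{lem:hyper}
For every real function $h$ one has $(\E_\rho h^4)^{1/4}\leq\|h\|_{(w)}$. If
$c$ is real, depends on at most $R$ sites and satisfies $|c|\leq1$, then
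$\|ch\|_{(w)}\leq4^R\|h\|_{(w)}$.
\end{lemma}

\begin{proof}
Write $h=\alpha+\beta(\eta_x-\rho)$, where $\alpha$ and $\beta$ do not depend
on $\eta_x$. The third and fourth moments of $\eta_x-\rho$ have modulus at
most $\chi$, and $4|\alpha\beta^3|\leq2\alpha^2\beta^2+2\beta^4$. So the
average of $h^4$ over $\eta_x$ is at most
\[
 \alpha^4+8\chi\alpha^2\beta^2+3\chi\beta^4\leq(\alpha^2+w\beta^2)^2 ,
\]
where we used $\chi\leq\frac14$. By Minkowski's inequality and induction on
the number of sites,
\[
 (\E_\rho h^4)^{1/2}\leq(\E_\rho\alpha^4)^{1/2}+w(\E_\rho\beta^4)^{1/2}
 \leq\|\alpha\|_{(w)}^2+w\|\beta\|_{(w)}^2=\|h\|_{(w)}^2 .
\]

The norm $\|\cdot\|_{(w)}$ is a Hilbert tensor product norm. At the site $x$
an orthonormal basis is given by $e_0=1$ and $e_1=(\eta_x-\rho)/\sqrt w$, and
\[
 \eta_xe_0=\rho e_0+\sqrt w\,e_1,\qquad
 \eta_xe_1=\frac\chi{\sqrt w}\,e_0+(1-\rho)e_1 .
\]
Thus the matrices of multiplication by $\eta_x$ and by $1-\eta_x$ have
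entries of modulus at most $1$, and norm at most $2$. The function $c$ is a
combination, with coefficients in $[-1,1]$, of at most $2^R$ products of at
most $R$ such factors. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excl}]
In this proof a field is a family $F=(F_b)_b$ of real functions, and
\[
 \|F\|_{2,p}^2\coloneqq\sum_b\bigl(\E_\rho|F_b|^p\bigr)^{2/p},\qquad
 \|F\|_{(w)}^2\coloneqq\sum_b\|F_b\|_{(w)}^2 .
\]
Let $P$ be the projection, orthogonal with respect to $\|\cdot\|_{2,2}$,
onto the fields $\pi v\coloneqq(\pi_bv)_b$ with $v$ a function of
$(\eta_x)_{x\in V_0}$. Put $B_b\coloneqq1-c_b/\Lambda$ and
$q\coloneqq1-1/\Lambda$, so that $0\leq B_b\leq q$. Put
$g_b\coloneqq\xi_b(\eta_x-\eta_y)$. The Euler--Lagrange equation
of~\eqref{eq:excl} reads $P(1-B)(g+\pi\phi)=0$. As in
Lemma~\ref{lem:series},
\[
 \pi\phi=-\sum_{k\geq0}G_k,\qquad G_k\coloneqq(PB)^kP(1-B)g .
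\]

Let $W$ multiply $\hat h(S)$ by $(w/\chi)^{|S|/2}$, and let it act on fields
bond by bond. Then $\|F\|_{(w)}=\|WF\|_{2,2}$. The operator $W$ is
self-adjoint, commutes with every $\pi_b$, and preserves the functions of
$(\eta_x)_{x\in V_0}$. So it leaves the range of $P$ invariant and commutes
with $P$. Hence, $P$ is a contraction for $\|\cdot\|_{(w)}$.

Put $\Xi\coloneqq(\sum_b\xi_b^2)^{1/2}$. Then
$\|g\|_{2,2}=\sqrt{2\chi}\,\Xi$ and $\|g\|_{(w)}=2\chi^{1/4}\Xi$. With
Lemma~\ref{lem:hyper} we obtain
\[
 \|G_k\|_{2,2}\leq2q^k\chi^{1/2}\Xi,\qquad
 \|G_k\|_{2,4}\leq\|G_k\|_{(w)}\leq2\cdot4^{R(k+1)}\chi^{1/4}\Xi .
\]
Choose $\theta\in(0,1)$, depending only on $\Lambda$ and $R$, such that
$q^{1-\theta}4^{R\theta}<1$, and let
$\frac1p=\frac{1-\theta}2+\frac\theta4$. H\"older's inequality, first in
$\eta$ and then in $b$, gives
\[
 \|G_k\|_{2,p}\leq\|G_k\|_{2,2}^{1-\theta}\|G_k\|_{2,4}^\theta
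 \leq2\cdot4^{R\theta}\bigl(q^{1-\theta}4^{R\theta}\bigr)^k\chi^{1/p}\,\Xi .
\]
Summation over $k$ proves the first claim.

On the torus, the field $\pi\phi$ is unique and hence translation covariant.
Therefore, $\E_\rho|\pi_b\phi|^p$ takes the same value on the $|V|$ bonds of
each direction. Since $\Xi^2=|V||\xi|^2$, the second claim follows from the
first.
\end{proof}

\end{document}
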